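\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{notation}{Notational remark}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\de}{\,\mathrm d}
\newcommand{\Rs}{R_\star}
\newcommand{\rs}{\rho_\star}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Third-order phase transition: the exact class of\\ repulsive interactions, and multi-cut random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
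\maketitle

\begin{abstract}
A trapped gas with pair repulsion $\varphi(|x|)$ in $\R^d$ has outer radius $\Rs$. Compressing it into a ball of radius $R<\Rs$ costs a free energy $F(R)$. We determine the interactions for which the law $F(R)\sim C_\star(\Rs-R)^3$ is universal. If the flux $r^{d-1}|\varphi'(r)|$ is non-increasing, the law holds for every radial potential whose Laplacian is positive at the edge of the gas. For every other repulsive, positive definite kernel it fails for some such potential. The class contains the Coulomb and Yukawa gases and all Riesz gases with $d-2\le s<d$. For radial subharmonic potentials we solve the constrained problem exactly. For arbitrary potentials, without symmetry, we prove that $F(R)=O((\Rs-R)^3)$ and characterise when this order is attained. This settles the multi-cut case for random matrices, left open by Cunden, Facchi, Ligab\`o and Vivo.
\end{abstract}

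\section{Introduction and statement of results}

Let $N$ particles in $\R^d$ repel each other through a kernel $\Phi$ and be held together by a potential $NV$. For large $N$ their free energy is governed by the functional
\begin{equation}
\EE[\rho]=\frac12D(\rho,\rho)+\int V\de\rho,\qquad D(\mu,\nu)=\iint\Phi(x-y)\de\mu(x)\de\nu(y);
\end{equation}
see \cite{CGZ} for the corresponding large deviation principles. A hard wall has no effect while it stays outside the gas (pulled phase), and raises the minimum of $\EE$ once it cuts into the gas (pushed phase). In the solvable models the cost is cubic in the penetration depth. This paper identifies the property of $\Phi$ that is responsible.

\begin{notation}
$B_R$ is the closed ball of radius $R$ about the origin and $\PP(B_R)$ is the set of probability measures on it. The uniform probability measure on $\partial B_r$ is $\sigma_r$, and $\Omega_d$ is the area of the unit sphere. We write $\pair f\mu=\int f\de\mu$ and $D(\mu)=D(\mu,\mu)$, and identify measures with their densities. A signed measure has finite energy if its total variation does. The positive constants $c,C$ may depend on $d,\Phi,V$.
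\end{notation}

\subsection{Formulation of the problem}

\begin{assumption}\label{a:kernel}
$\Phi(x)=\varphi(|x|)$ is locally integrable, $\varphi\in C^2(0,\infty)$ is non-increasing and not constant, and $\Phi(0)=\varphi(0+)$.
\end{assumption}

\begin{assumption}\label{a:pot}
$V\in C^2(\R^d)$ is \emph{confining}: $\EE$ has a minimiser $\rs$ among the compactly supported probability measures.
\end{assumption}

Put $\Sigma=\operatorname{supp}\rs$, $\Rs=\max_{x\in\Sigma}|x|$ and $B=B_{\Rs}$. Let $\rho_R$ minimise $\EE$ on $\PP(B_R)$. The \emph{excess free energy} is
\begin{equation}
F(R)=\EE[\rho_R]-\EE[\rs].
\end{equation}
It vanishes for $R\ge\Rs$. Throughout, $\delta=\Rs-R$. The transition is of \emph{third order} if
\begin{equation}\label{third}
F(R)\sim C_\star\,\delta^3\quad\text{as }\delta\downarrow0,\qquad 0<C_\star<\infty .
\end{equation}

\subsection{Log-gases, Coulomb, Yukawa and Riesz gases}

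Dean and Majumdar \cite{DM} computed the hard-wall free energy of the Gaussian ensembles. Majumdar and Schehr \cite{MS} traced the exponent $3$ to the square-root vanishing of the density at the edge. Cunden, Facchi, Ligab\`o and Vivo proved \eqref{third} for Coulomb and Thomas--Fermi gases \cite{CFLV17,CFLV18}. In \cite{CFLV} they proved it for the one-cut log-gas on the line and for the Yukawa gas in any dimension, in symmetric convex potentials. They asked which interactions the result extends to, and they left the multi-cut case open.

Later work concerns the Riesz kernels $\Phi_s=|x|^{-s}/s$, with $\Phi_0=-\log|x|$. Kethepalli et al.\ \cite{K} obtained the exponent $3$ for $-2<s<1$, in dimension one and in a harmonic trap. In higher dimension, explicit radial equilibrium measures are found in \cite{BFMS}. The papers \cite{BFMS,FIT,BLY} study a different transition, the collapse of a harmonically trapped gas onto a flat wall. All these results use the specific form of the kernel.

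\subsection{Beyond solvable kernels: screened interactions}

The flux of the force of one particle through a sphere of radius $r$ is proportional to
\[
J(r)=-r^{d-1}\varphi'(r).
\]
We call $\Phi$ \emph{screened} if $J$ is non-increasing, or equivalently if $\Delta\Phi\ge0$ away from the origin. Examples are the Coulomb and Yukawa kernels, the Riesz kernels with $d-2\le s<d$, every convex kernel on the line, and sums of these. No homogeneity or power-law singularity is required. Our main result is the following.

\begin{theorem}\label{t:main}
Let $d\ge1$ and let $\Phi$ satisfy Assumption~\ref{a:kernel}.
\begin{itemize}
\item[i)] Suppose that $\Phi$ is screened. Let $V$ be confining, radial if $d\ge2$, and such that $\Delta V>0$ on $\Sigma\cap\partial B$. Then the transition is of third order.
\item[ii)] Suppose that $\Phi$ is not screened, and that $D(\mu)>0$ for every nonzero, compactly supported $\mu$ of zero mass and finite energy. Then there is a radial confining $V\in C^\infty$ with $\Delta V>0$ on $\partial B$ such that $F(R)=O(\delta^k)$ for every $k$.
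\end{itemize}
\end{theorem}

Screened kernels always have the positivity property in ii). Thus, among repulsive positive definite kernels, \emph{the third-order transition is universal if and only if the kernel is screened}. In i) the gas may have any number of shells or cuts, and $V$ is constrained only at the outer edge.

If $\Delta V\ge0$ everywhere, there is an exact solution. Let $\omega_r$ minimise $D$ on $\PP(B_r)$, and set
\begin{equation}
W(r)=D(\omega_r),\qquad w(r)=-W'(r).
\end{equation}
These objects do not depend on $V$. We will show that $w$ is continuous and positive.

\begin{theorem}\label{t:exact}
Let $\Phi$ be screened, let $V\in C^2$ be radial with $\Delta V\ge0$, and put
\[
Q(r)=\int_0^r\frac{\pair{\Delta V}{\omega_t}}{w(t)}\de t .
\]
Then $V$ is confining if and only if $Q$ takes the value $1$, and $\Rs$ is the smallest solution of $Q=1$. For $R\le\Rs$,
\begin{equation}\label{exact}
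\rho_R=\int_0^R\omega_r\de Q(r)+(1-Q(R))\,\omega_R,\qquad
F(R)=\frac12\int_R^{\Rs}(1-Q(r))^2\,w(r)\de r .
\end{equation}
In particular,
\begin{equation}\label{Cstar}
\lim_{\delta\downarrow0}\frac{F(R)}{\delta^3}=C_\star=\frac{\pair{\Delta V}{\omega_{\Rs}}^2}{6\,w(\Rs)} .
\end{equation}
If $\Delta\Phi>0$ away from the origin, then $C_\star>0$.
\end{theorem}

The log-gas and Yukawa formulae of \cite{CFLV} are two instances of \eqref{exact}. For the logarithmic kernel, the representation of $\rs$ as a superposition of unweighted equilibrium measures is due to Buyarov and Rakhmanov \cite{BR}.

\begin{remark}
If $w\in C^2$ and $r\mapsto\pair{\Delta V}{\omega_r}$ is $C^1$, then \eqref{exact} shows that $F\in C^2$ and that $F'''$ jumps from $-6C_\star$ to $0$ at $\Rs$. By scaling, this is the case for Riesz kernels and $V\in C^3$.
\end{remark}

\begin{example}
For $\Phi_s$ with $d-2<s<d$, the density of $\omega_r$ is proportional to $(r^2-|x|^2)^{(s-d)/2}$, and for $s=d-2$ one has $\omega_r=\sigma_r$ \cite{L}. Hence
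\[
w(r)=\frac{\Gamma(\frac{d-s}2)\,\Gamma(1+\frac s2)}{\Gamma(\frac d2)}\,r^{-s-1}.
\]
For $V=|x|^2/2$ we get $Q(r)=(r/\Rs)^{s+2}$ and $C_\star=d(s+2)/(6\Rs)$. This equals $\sqrt2/6$ for the GUE and $2/3$ for the Ginibre ensemble. These are the cubic Taylor coefficients of the closed formulae for $F$ recalled in \cite{CFLV}.
\end{example}

For Riesz gases the threshold $s=d-2$ remains sharp even for the convex potentials of \cite{CFLV}.

\begin{proposition}\label{p:riesz}
Let $\Phi=\Phi_s$ with $-2<s<d-2$. There is a smooth, radial, strictly convex, confining $V$ for which \eqref{third} fails. For $s>d-4$ one can have $F(R)=O(\delta^k)$ for all $k$. For $s\le d-4$ a harmonic trap gives $c\delta^2\le F(R)\le C\delta^2$ for small $\delta$.
\end{proposition}

\subsection{Arbitrary potentials and multi-cut random matrices}

We now drop all symmetry and convexity assumptions on $V$. Define
\begin{equation}\label{defs}
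\tau=\int_0^{\Rs}\omega_r\frac{\de r}{w(r)},\qquad
H(\delta)=\frac{2\Omega_d}{\delta^2}\int_0^\delta tJ(t)\de t,\qquad
\MM(\delta)=\frac{H(\delta)^{1/2}}{\delta}\,\rs(\{|x|>\Rs-\delta\}).
\end{equation}
By Theorem~\ref{t:exact}, $\tau$ is proportional to the density of a harmonically trapped gas of radius $\Rs$. The quantity $\MM$ is the normalised mass near the edge. We say that $\rs$ has \emph{edge amplitude} $\theta\in C(\partial B)$, $\theta\ge0$, if for every $\varepsilon>0$
\[
|\rs(x)-\theta(\Rs x/|x|)\,\tau(x)|\le\varepsilon\,\tau(x)\quad\text{a.e.\ in a neighbourhood of }\partial B .
\]

\begin{theorem}\label{t:general}
Let $\Phi$ be screened and let $V$ be any confining potential.
\begin{itemize}
\item[i)] For small $\delta>0$,
\[
c\,\MM(\delta/2)^2\le\frac{F(R)}{\delta^3}\le C\,\MM(\delta),\qquad \MM(\delta)\le C\,\frac{|\Sigma\setminus B_R|}{\delta}.
\]
In particular $F(R)=O(\delta^3)$ always, and $\liminf F(R)/\delta^3>0$ if and only if $\liminf\MM(\delta)>0$.
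\item[ii)] If $\rs$ has edge amplitude $\theta$, then $F(R)/\delta^3\to\pair{\theta^2}{\sigma_{\Rs}}/(6w(\Rs))$.
\end{itemize}
\end{theorem}

For the log-gas on the line, $H(\delta)=4/\delta$. Part i) then says that the exponent is $3$ exactly when the mass within $\delta$ of the edge is of order $\delta^{3/2}$. This is the criterion of \cite{MS}. Part ii) supplies the constant.

\begin{corollary}\label{c:multi}
Let $d=1$, $\Phi=-\log|x|$, and let $V\in C^3$ be confining. Put
\[
Y(x)=2\int\frac{V'(x)-V'(y)}{x-y}\de\rs(y)-V'(x)^2 .
\]
Then $\rs=\pi^{-1}\sqrt{Y_+}$, and
\[
\lim_{\delta\downarrow0}\frac{F(R)}{\delta^3}=\frac1{24}\sum_{e\in\Sigma\cap\{\pm\Rs\}}|Y'(e)| .
\]
So the transition is of third order if and only if a wall meets a square-root edge. The number of cuts, finite or infinite, and the nature of the other edges play no role.
\end{corollary}

The formula for $\rs$ is that of Deift, Kriecherbauer and McLaughlin \cite{DKM}. By a shift of the origin one can arrange that only one wall touches the gas.

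\begin{example}
The symmetry assumption in Theorem~\ref{t:main} cannot be dropped for $d\ge2$. Take $\Phi=-\log|x|$ in the plane and $V=\frac{x_1^2}{2(1+t)}+\frac{x_2^2}{2(1-t)}$ with $0<t<1$. Then $\Sigma$ is the ellipse with semi-axes $1\pm t$ \cite{SCSS}. Thus $|\Sigma\setminus B_R|=O(\delta^{3/2})$, and $F(R)=O(\delta^{7/2})$.
\end{example}

\begin{remark}
We do not prove that $F(R)/\delta^3$ converges for every screened kernel and every $V$. In that generality we have the bounds of Theorem~\ref{t:general}\,i). Contact and non-integrable interactions lie outside Assumption~\ref{a:kernel}.
\end{remark}

\subsection{Order parameter of the transition}

The electrostatic pressure was proposed as order parameter in \cite{CFLV18,CFLV}. In the setting of Theorem~\ref{t:exact} it is
\[
-\frac{F'(R)}{\Omega_dR^{d-1}}=\frac{w(R)}{2\Omega_dR^{d-1}}\,(1-Q(R))^2\qquad(R\le\Rs).
\]
Here $1-Q(R)$ is the charge displaced by the wall, which spreads as $\omega_R$. When $C_\star>0$ this charge vanishes linearly at $\Rs$, however singular $\omega_R$ is. That is the source of the exponent $3$.

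\subsection{Outline of the paper}

Section~\ref{s:var} attaches to a screened kernel a nonlocal operator with a comparison principle. Section~\ref{s:exact} proves Theorem~\ref{t:exact}. Section~\ref{s:general} proves Theorem~\ref{t:general} and Corollary~\ref{c:multi}. Section~\ref{s:main} proves Theorem~\ref{t:main} and Proposition~\ref{p:riesz}. Two technical lemmas are proved in the Appendix.

\section{Variational approach to the constrained problem}\label{s:var}

From here to the end of Section~\ref{s:direct}, $\Phi$ is screened. All measures under consideration lie in a large ball $B_\ell$. Multiply $J$ by a smooth, non-increasing, compactly supported cut-off equal to $1$ on $[0,2\ell]$, and redefine $\varphi(r)=\int_r^\infty t^{1-d}J(t)\de t$. This changes $\Phi$ on $B_{2\ell}$ only by a constant. We may therefore assume that $\Phi$ is nonnegative, integrable and compactly supported.

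Let $n=\Delta\Phi\ge0$ on $\R^d\setminus\{0\}$, so that $\int_{|y|>r}n=\Omega_dJ(r)$. Let $g$ be the Coulomb kernel, $g'(r)=-r^{1-d}$. By Fubini's theorem,
\begin{equation}\label{mix}
\Phi(x)=\frac1{\Omega_d}\int\big(g(|x|)-g(|y|)\big)_+n(y)\de y,\qquad
\int\Phi=\frac1{2d}\int|y|^2n(y)\de y,
\end{equation}
and $H(\delta)=\int\min(1,|y|^2/\delta^2)\,n(y)\de y$. Thus $H$ is positive and non-increasing, $\delta^2H(\delta)$ is non-decreasing, and $H\ge\Omega_dJ$.

Since $-\Delta(g-g(t))_+=\Omega_d(\sigma_0-\sigma_t)$, where $\sigma_0$ is the Dirac mass, we have
\begin{equation}\label{L}
-\Delta(\Phi*u)=Lu,\qquad Lu(x):=\mathrm{p.v.}\!\int\big(u(x)-u(x+y)\big)\,n(y)\de y .
\end{equation}
In Fourier variables, $\wh\Phi(k)=\psi(k)/|k|^2$ with $\psi(k)=\int(1-\cos k\cdot y)\,n(y)\de y$.

The function $\wh\Phi$ is continuous and positive, and $\sqrt\psi$ is subadditive. By the Riemann--Lebesgue lemma, $\psi(k)\to\int n\in(0,\infty]$ as $|k|\to\infty$. Hence $\wh\Phi$ is comparable to $(1+\psi)/(1+|k|^2)$, and
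\begin{equation}\label{slow}
\wh\Phi(k+k')\le C(1+|k'|)^4\,\wh\Phi(k),\qquad \lim_{|k|\to\infty}\wh\Phi(k+k')/\wh\Phi(k)=1 .
\end{equation}

For measures of finite energy, $D(\mu)=(2\pi)^{-d}\int\wh\Phi\,|\wh\mu|^2$. To see this, note that $(g-g(t))_+$ has nonnegative Fourier transform and differs from the superharmonic function $g$ by a continuous function. For this kernel and $\mu\ge0$, the identity follows by using a radial mollifier with nonnegative transform and Fatou's lemma on both sides. Then integrate as in \eqref{mix} and polarise. Therefore $\EE$ is strictly convex and lower semicontinuous, and $\rho_R$ and $\omega_r$ exist and are unique.

The quadratic form of $L$ is
\[
[u,u]=\frac12\int\|u(\cdot+y)-u\|_2^2\,n(y)\de y=(2\pi)^{-d}\int\psi\,|\wh u|^2 .
\]
Let $X$ be the space of compactly supported $u\in L^2$ with $[u,u]<\infty$. Let $X(U)$ consist of those $u\in X$ that vanish a.e.\ outside $U$. Multiplication by smooth functions is bounded on $X$. If $U$ is an open ball or annulus, a partition of unity, inward translation and mollification approximate any $u\in X(U)$ by functions in $C_c^\infty(U)$, preserving nonnegativity. The first expression for the form gives $[u_+,u_+]\le[u,u_+]$. We obtain the following.

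\begin{lemma}[Comparison principle]\label{l:comp}
Let $U$ be an open ball or annulus. If $u\in X$, $u\le0$ outside $U$ and $Lu\le0$ in $U$, then $u\le0$.
\end{lemma}

That subharmonicity of the kernel helps to control the support and density of minimisers is known; see for instance \cite{CP}. Our main tool is the next statement, in which $h_r=\Phi*\omega_r$.

\begin{proposition}\label{p:balls}
\begin{itemize}
\item[a)] The map $r\mapsto\omega_r$ is weakly continuous, $W\in C^1(0,\infty)$, and $w>0$.
\item[b)] $h_r\le W(r)$ everywhere, and $D(\omega_r,\nu)=W(r)$ for all $\nu\in\PP(B_r)$ of finite energy.
\item[c)] $1/w$ is integrable at $0$. For continuous radial $f$, the measure
\[
S_Rf=\int_0^R\pair f{\omega_r}\,\omega_r\,\frac{\de r}{w(r)}
\]
is a bounded function in $X(B_R)$, and $LS_Rf=f$ in the interior of $B_R$.
\end{itemize}
\end{proposition}

We record two consequences. A radial harmonic function in a ball is constant, so
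\begin{equation}\label{const}
v+\Phi*S_R\Delta v\ \text{ is constant on }B_R\quad\text{for all radial }v\in C^2 .
\end{equation}
By b), $D(\omega_r,\omega_t)=W(\max(r,t))$. So if $q$ has bounded variation and compact support in $(0,\infty)$, then
\begin{equation}\label{gauss}
D\Big(\int\omega_r\de q(r)\Big)=\int q(r)^2\,w(r)\de r .
\end{equation}

\section{Proof of Proposition~\ref{p:balls} and Theorem~\ref{t:exact}}\label{s:exact}

Put $\Psi(x)=|x|\,|\varphi'(|x|)|$ and $\Psi(0)=0$. Along the way we will show that
\begin{equation}\label{virial}
w(r)=\frac1r\iint\Psi(x-y)\de\omega_r(x)\de\omega_r(y).
\end{equation}

\subsection{Kernels with a Coulomb singularity}

Suppose first that $n$ is continuous on $\R^d$. Put $\kappa=\int n$ and $p=n/\kappa$, so that $Lu=\kappa(u-p*u)$. We follow Krein's idea of solving an integral equation on a growing domain \cite{Krein}, and we split random walk paths at their maximum as in fluctuation theory \cite[Ch.~XII]{Feller}.

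On $C(B_r)$ define $P_rf=p*(\one_{B_r}f)$ and $G_r=\sum_{k\ge0}P_r^k$. Fix $R$, and choose $A$ such that $u_0=A-|x|^2\ge0$ on $B_R+\operatorname{supp}n$. For $r\le R$ we have $\kappa(u_0-P_ru_0)\ge Lu_0=\int|y|^2n$ on $B_r$. Summing gives
\begin{equation}\label{exit}
\kappa^{-1}G_r1\le A\Big/\int|y|^2n(y)\de y .
\end{equation}
Since $P_r^k1$ decreases in $k$, it follows that $\|P_r^k\|\le C/k$. Hence the series converges geometrically, uniformly in $r\le R$.

Define the radial measure $\nu_r$ by $\pair f{\nu_r}=\pair{G_rf}{\sigma_r}$, and let $m(r)$ be its mass. Then $m$ is continuous and $\nu_r=\sigma_r+\one_{B_r}\,p*\nu_r$. In particular $\int_{|x|>r}p*\nu_r=1$, and
\[
-\Delta(\Phi*\nu_r)=\kappa\big(\sigma_r-\one_{|x|>r}\,p*\nu_r\big).
\]
So the continuous radial function $\Phi*\nu_r$ is constant on $B_r$. At radius $t>r$ its radial derivative is
\[
-\frac{\kappa}{\Omega_dt^{d-1}}\int_{|x|>t}p*\nu_r\le0 .
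\]
This shows that $\omega_r=\nu_r/m(r)$, that $h_r=W(r)$ on $B_r$, and that $h_r\le W(r)$ everywhere.

Let $t>r$. The measure $\omega_t$ is $\sigma_t/m(t)$ plus a bounded density. Hence, locally uniformly,
\[
W(r)-W(t)=\pair{W(r)-h_r}{\omega_t}=\frac{\kappa\,(t-r)}{\Omega_dr^{d-1}m(r)m(t)}+O((t-r)^2).
\]
Thus $W\in C^1$ and $w(r)=\kappa/(\Omega_dr^{d-1}m(r)^2)$. The function
\[
\lambda\mapsto\iint\Phi(\lambda(x-y))\de\omega_r\de\omega_r-W(\lambda r)
\]
is nonnegative and vanishes at $\lambda=1$. Its derivative there is zero, which is \eqref{virial}.

For continuous $v$ and $f$,
\[
\int_{B_R}v\,G_Rf=\sum_{k\ge0}\int_{B_R^{k+1}}v(x_0)\,p(x_0-x_1)\cdots p(x_{k-1}-x_k)\,f(x_k)\de x_0\cdots\de x_k .
\]
Split each path $x_0,\dots,x_k$ at its point $y$ of largest modulus, which is a.e.\ unique. For radial $f$ we obtain
\begin{align*}
\int_{B_R}v\,G_Rf&=\int_{B_R}(G_{|y|}v)(y)\,(G_{|y|}f)(y)\de y\\
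&=\int_0^R\Omega_dr^{d-1}\pair v{\nu_r}\pair f{\nu_r}\de r=\kappa\,\pair v{S_Rf}.
\end{align*}
Hence $S_Rf=\kappa^{-1}\one_{B_R}G_Rf$. This function is bounded and satisfies $LS_Rf=f$ in $B_R$, which proves c).

\subsection{General screened kernels}

Let $n_j\uparrow n$ be continuous and radial, zero near the origin, and equal to $n$ for $|y|\ge1/j$. The kernels $\Phi_j$ given by \eqref{mix} increase to $\Phi$ and equal $\Phi$ for $|x|\ge1/j$. We mark the associated objects with the index $j$.

For a positive measure $\mu$ let $N_\mu(t)=(\mu\otimes\mu)\{|x-y|<t\}$. Then $D(\mu)=\int_0^\infty|\varphi'|N_\mu\de t$. Tiling by cubes of diameter comparable to $t$ gives $N_\mu(2t)\le C_dN_\mu(t)$. By dominated convergence, the energy of a dilate of $\omega_r$ is continuous in the dilation factor. Hence $\limsup_{t\to r}W(t)\le W(r)$.

Let $r_j\to r>0$, write $\omega^j=\omega^j_{r_j}$, and let $\omega$ be a weak limit point of $\omega^j$. For $j>1/\varepsilon$, the continuous kernel $\min(\Phi,\varphi(\varepsilon))$ equals $\min(\Phi_j,\varphi(\varepsilon))$. Letting $j\to\infty$ and then $\varepsilon\to0$, we get
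\[
D(\omega)\le\liminf W_j(r_j)\le\limsup W_j(r_j)\le\limsup W(r_j)\le W(r).
\]
So $\omega^j\to\omega_r$ and $W_j(r_j)\to W(r)$. Subtracting the energies for the truncated kernel gives
\[
\int_0^\varepsilon|\varphi_j'|N_{\omega^j}\de t\longrightarrow e(\varepsilon):=\int_0^\varepsilon|\varphi'|N_{\omega_r}\de t,\qquad e(0+)=0 .
\]
Since $|\varphi_j'|$ is non-increasing, $\Psi_j(x)\le2\int_{|x|/2}^{|x|}|\varphi_j'|$. Therefore
\[
\iint_{|x-y|<\varepsilon}\Psi_j\de\omega^j\de\omega^j\le2\int_0^\varepsilon|\varphi_j'(t)|N_{\omega^j}(2t)\de t\le2C_d\,e(\varepsilon)+o(1).
\]
Away from the diagonal, weak convergence applies. So $w_j(r_j)$ tends to the right side of \eqref{virial}. The sequence $r_j\to r$ was arbitrary. Hence $W_j$, $w_j$ and $\pair f{\omega^j_r}$ converge locally uniformly in $r$, to continuous limits. This proves \eqref{virial}, and a) except for the positivity of $w$.

Next, $\Phi_j*\omega^j_r\to h_r$ as distributions. So $h_r\le W(r)$ a.e., with equality a.e.\ in $B_r$. By lower semicontinuity the inequality holds everywhere. Minimality of $\omega_r$ gives $D(\omega_r,\nu)\ge W(r)$ for $\nu\in\PP(B_r)$, and b) follows.

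Suppose that $w(r)=0$, and let $r_0=\sup\{t:J(t)>0\}$. By \eqref{virial}, distinct points of $\operatorname{supp}\omega_r$ are at least $r_0$ apart. Then $\omega_r$ is atomic, which forces $\varphi(0+)<\infty$ and so $d=1$. Now $h_r$ is continuous, hence constant on $[-r,r]$. But near an atom the other atoms contribute $o(1)$ to $h_r'$, because $J(r_0)=0$, while the atom itself contributes a slope bounded away from zero. This contradiction proves a).

Finally, \eqref{exit} gives $|S^j_rf|\le C\|f\|_\infty$, uniformly in large $j$ and in $r\le R$. In particular $\int_0^r\de t/w_j=\int S^j_r1\le Cr^d$. Hence $S^j_Rf\to S_Rf$ weakly, the limit is bounded, and the equation $-\Delta(\Phi_j*S^j_Rf)=f$ passes to the limit. The quantities $[S^j_Rf,S^j_Rf]_j=\int f\,S^j_Rf$ are bounded. Fatou's lemma on the Fourier side gives $S_Rf\in X$. \qed

\subsection{Proof of Theorem~\ref{t:exact}}

Suppose that $Q(R)\le1$, and define $\rho_R$ by \eqref{exact}. It is a probability measure because $Q$ is non-decreasing. By \eqref{const}, there is a constant $c_0$ such that, on $B_\ell$,
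\begin{equation}\label{pot}
V+\Phi*\rho_R=c_0-\int_R^\ell h_r\de Q(r)+(1-Q(R))\,h_R .
\end{equation}
By Proposition~\ref{p:balls}\,b), this has the same integral against every $\nu\in\PP(B_R)$ of finite energy. Thus $\EE[\nu]-\EE[\rho_R]=\frac12D(\nu-\rho_R)$, and $\rho_R$ is the minimiser. If $R<R'$ and $Q(R')\le1$, then \eqref{gauss} with $q=(1-Q)\one_{[R,R')}$ gives
\[
\EE[\rho_R]-\EE[\rho_{R'}]=\frac12\int_R^{R'}(1-Q)^2w\de r .
\]

If $Q<1$ everywhere, the minimal energy decreases strictly with $R$, so $V$ is not confining. Otherwise let $R_0$ be the first solution of $Q=1$. For $R=R_0$ the last term of \eqref{pot} vanishes. Since $h_r\le W(r)$, the integral of \eqref{pot} against any $\nu\in\PP(B_\ell)$ is at least its integral against $\rho_{R_0}$. So $\rho_{R_0}$ minimises $\EE$ on every $B_\ell$. The minimal energy is strictly larger for $R<R_0$, so $\Rs=R_0$. This proves \eqref{exact}, and \eqref{Cstar} follows because $Q\in C^1$.

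If $\Delta\Phi>0$, then $\Delta h_r>0$ in $B_r\setminus\operatorname{supp}\omega_r$. As $h_r$ is a.e.\ constant in $B_r$, we get $\operatorname{supp}\omega_r=B_r$. Since $Q(\Rs)=1$, the function $\Delta V$ does not vanish identically on $B$. Hence $C_\star>0$. \qed

\section{Proof of Theorem~\ref{t:general} and Corollary~\ref{c:multi}}\label{s:general}

Write $\tau_r=S_r1$, so that $\tau=\tau_{\Rs}$. Let $A_\varepsilon$ be the operator of averaging over balls of radius $\varepsilon$.

\subsection{The density near the edge}

\begin{lemma}\label{l:dom}
$\rs\in X$ and $\rs\le\Lambda\tau$, where $\Lambda=\max_B(\Delta V)_+$.
\end{lemma}

\begin{proof}
If $0\le\nu\le\rs$, then $\rs+t(A_\varepsilon\nu-\nu)$ is a probability measure for $0\le t\le1$. By minimality,
\[
D(\rs,\nu-A_\varepsilon\nu)\le\pair{A_\varepsilon V-V}\nu .
\]
Divide by $c_\varepsilon=\varepsilon^2/(2d+4)$. The right side tends to $\pair{\Delta V}\nu$. The Fourier multiplier of $(1-A_\varepsilon)/c_\varepsilon$ lies in $[0,|k|^2]$ and tends to $|k|^2$.

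Taking $\nu=\rs$, Fatou's lemma gives $\int\psi|\wh\rs|^2<\infty$. Since $\psi\ge c$ at infinity, $\rs\in X$. Now take $\nu=(\rs-\Lambda\tau)_+\in X(B)$. Dominated convergence gives $[\rs,\nu]\le\Lambda\int\nu=[\Lambda\tau,\nu]$. Hence $[\nu,\nu]\le0$ and $\nu=0$.
\end{proof}

In particular $\Rs>0$ and $\Phi*\rs$ is continuous. The Euler--Lagrange conditions therefore hold pointwise: for a suitable constant, $\zeta=V+\Phi*\rs-\mathrm{const}$ is nonnegative on $B_\ell$ and zero on $\Sigma$. Moreover,
\begin{equation}\label{split}
\EE[\rho]-\EE[\rs]=\pair\zeta\rho+\tfrac12D(\rho-\rs).
\end{equation}

\begin{lemma}\label{l:poinc}
Let $\delta$ be small, and let $u\in L^2$, scalar or vector valued, vanish outside $B_{\Rs+2\delta}$. Suppose that $|u|\ge a$ on a shell $r<|x|<r+\delta/2$ with $r\ge\Rs-\delta$. Then $[u,u]\ge c\,a^2\delta H(\delta)$.
\end{lemma}

\begin{proof}
Fix $y\ne0$ and let $N=\lceil6\delta/|y|\rceil\le7\max(1,\delta/|y|)$. The points $x$ of the shell with $x\cdot y\ge|x||y|/2$ have volume at least $c\delta$, and $u(x+Ny)=0$ for them. Hence
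\[
c\,a^2\delta\le\|u(\cdot+Ny)-u\|_2^2\le N^2\|u(\cdot+y)-u\|_2^2 .
\]
Divide by $N^2$ and integrate against $n(y)\de y$.
\end{proof}

\begin{lemma}\label{l:edge}
For all $\delta>0$ we have $\bar\tau(\delta):=\operatorname{ess\,sup}_{|x|>\Rs-\delta}\tau(x)\le CH(\delta)^{-1/2}$.
\end{lemma}

The function $\tau$ is the mean exit time from $B$ of the L\'evy process generated by $-L$, and this bound is known in that language \cite{BGR}. Here is a short direct proof.

\begin{proof}
Since $\tau$ is bounded and $H$ is non-increasing, we may take $\delta$ small. Put $\tau'=\tau_{\Rs+2\delta}$. By Lemma~\ref{l:comp}, $\tau\le\tau'(\cdot+z)$ for $|z|\le2\delta$. As $\tau'$ is radial, $\tau'\ge\bar\tau(\delta)$ a.e.\ on the shell $\Rs<|x|<\Rs+\delta$. Let $u=\tau'-\tau$. From $[\tau',\tau']=\int\tau'$ and $[\tau',\tau]=[\tau,\tau]=\int\tau$ we get
\[
[u,u]=\int u=\int_{\Rs}^{\Rs+2\delta}\frac{\de r}{w(r)}\le C\delta .
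\]
Now apply Lemma~\ref{l:poinc}.
\end{proof}

\subsection{Moving mass inside the wall}

\begin{lemma}\label{l:move}
Let $\delta$ be small and $0\le f\le\rs\one_{|x|>R}$. There is $\tilde f\ge0$, supported in $B_R$ and of the same mass as $f$, such that
\[
D(\tilde f-f)\le C\delta^2H(\delta)\|f\|_2^2,\qquad \pair\zeta{\tilde f}\le C\delta^2H(\delta)^{1/2}\|f\|_1 .
\]
\end{lemma}

\begin{proof}
Let $\lambda=1-2\delta/\Rs$. Push $f$ forward by $x\mapsto\lambda x$ and apply $A_\delta$; call the result $\tilde f$. It is supported in $B_R$, and $\|\tilde f\|_2\le C\|f\|_2$. No mass moves by more than $3\delta$. Integrating $\nabla v$ along segments gives, for test functions $v$,
\[
|\pair v{\tilde f-f}|=\Big|\int f(x)\big(A_\delta v(\lambda x)-v(x)\big)\de x\Big|\le C\delta\|f\|_2\|\nabla v\|_2 .
\]
So $\mu=\tilde f-f$ satisfies $\int(|k|^{-2}+\delta^2)|\wh\mu|^2\le C\delta^2\|f\|_2^2$. The inequality $1-\cos t\le2\min(1,t^2)$ gives $\psi(k)\le2H(\delta)(1+\delta^2|k|^2)$. The first bound follows.

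Since $\zeta\ge0$, we have $\pair\zeta{\tilde f}\le3^d\int f\,A_{3\delta}\zeta$. Let $x\in\Sigma$ with $|x|>R$. Then $\zeta(x)=0$, so
\[
A_{3\delta}\zeta(x)=(A_{3\delta}-1)(V+\Phi*\rs)(x).
\]
The term with $V$ is $O(\delta^2)$, and $H(\delta)\ge c$. Split $n=n_{\mathrm{in}}+n_{\mathrm{out}}$ at $|y|=\delta$, and split $\Phi=\Phi_{\mathrm{in}}+\Phi_{\mathrm{out}}$ accordingly by \eqref{mix}.

The kernel $\Phi_{\mathrm{in}}$ is nonnegative, is supported in $B_\delta$, and has integral at most $\delta^2H(\delta)$. By Lemmas~\ref{l:dom} and~\ref{l:edge}, its contribution is at most
\[
\delta^2H(\delta)\,\Lambda\bar\tau(5\delta)\le C\delta^2H(\delta)^{1/2}.
\]
On the ball of radius $3\delta$ about $x$, \eqref{L} and the inequality $H\ge\Omega_dJ$ give
\[
\Delta(\Phi_{\mathrm{out}}*\rs)\le n_{\mathrm{out}}*\rs\le\Lambda\int_{|y|>\delta}\bar\tau(5|y|)\,n(y)\de y
\le C\int_\delta^{r_0}\frac{-J'}{\sqrt J}\de r\le CH(\delta)^{1/2}.
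\]
By the mean value inequality, $\Phi_{\mathrm{out}}$ also contributes at most $C\delta^2H(\delta)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}\,i)]
Take $f=\rs\one_{|x|>R}$. Then $f\le CH(\delta)^{-1/2}\one_{\Sigma\setminus B_R}$, which gives the bound on $\MM$. Insert $\rho=\rs-f+\tilde f$ in \eqref{split}. Lemma~\ref{l:move} yields
\[
F(R)\le C\delta^2H(\delta)^{1/2}\|f\|_1=C\delta^3\MM(\delta).
\]

For the lower bound, let $\mu$ be the average of $\rs-\rho_R$ over all orthogonal maps. By \eqref{split} and convexity, $F(R)\ge\frac12D(\mu)$. The radial field
\[
E(x)=\frac{\mu(B_{|x|})}{\Omega_d|x|^{d}}\,x
\]
is a gradient, has divergence $\mu$ and vanishes outside $B$. By Plancherel's theorem, $[E,E]=D(\mu)$. On the shell $R<|x|<R+\delta/2$ we have $|E|\ge c\,\rs(\{|z|>\Rs-\delta/2\})$. Lemma~\ref{l:poinc} and $H(\delta)\ge H(\delta/2)/4$ give $F(R)\ge c\,\delta^3\MM(\delta/2)^2$.
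\end{proof}

\subsection{The constant}

The idea is to modulate the exact solution for the harmonic trap. Define the measure of zero mass
\[
\xi=\int_R^{\Rs}(\omega_r-\omega_R)\frac{\de r}{w(r)} .
\]
It equals $\tau$ on $\{|x|>R\}$. The difference $\tau-\xi$ is a positive measure on $B_R$, and its support lies in $\operatorname{supp}\tau$ by the weak continuity of $\omega_r$. By \eqref{gauss},
\begin{equation}\label{Dxi}
D(\xi)\sim\frac{\delta^3}{3w(\Rs)} .
\end{equation}

Let $\eta$ be smooth, and let $v$ be its spherical mean. Pairing \eqref{const} with $\omega_r-\omega_R$ gives
\[
|\pair\eta{\omega_r-\omega_R}|=|D(S_{\Rs}\Delta v,\omega_r-\omega_R)|\le C\|\Delta\eta\|_{L^\infty(B)}\big(W(R)-W(r)\big).
\]
Hence
\begin{equation}\label{weak}
|\pair\eta\xi|\le C\delta^2\|\Delta\eta\|_{L^\infty(B)} .
\end{equation}

Put $c_\delta=\int_R^{\Rs}(W(r)-W(R))\de r/w(r)=O(\delta^2)$ and
\[
u=\Phi*\xi-c_\delta=\int_R^{\Rs}\big[(W(R)-h_R)-(W(r)-h_r)\big]\frac{\de r}{w(r)} .
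\]
By Proposition~\ref{p:balls}\,b), every signed measure $\nu$ of finite energy satisfies
\begin{equation}\label{loc}
D(\xi,\nu)=c_\delta\,\nu(\R^d)+\int_{|x|>R}u\de\nu .
\end{equation}
Taking $\nu=\xi$ gives $\int_{|x|>R}u\tau=D(\xi)$. For $R\le r\le\Rs$, the function $W(r)-h_r$ is nonnegative and
\[
\int(W(r)-h_r)\,\tau=\int_r^{\Rs}\big(W(r)-W(t)\big)\frac{\de t}{w(t)}=O(\delta^2).
\]
So $\int|u|\tau=O(\delta^3)$. Since $u$ and $\tau$ are radial, every $\gamma$ that is continuous near $\partial B$ satisfies
\begin{equation}\label{avg}
\int_{|x|>R}u\,\gamma\,\tau=\pair\gamma{\sigma_{\Rs}}D(\xi)+o(\delta^3).
\end{equation}

\begin{lemma}\label{l:comm}
Fix a real $\eta\in C_c^\infty(\R^d)$. Then $D(\eta\xi)\le C_\eta D(\xi)$. Moreover, uniformly in $\mu$ of finite energy,
\[
|D(\eta\xi,\mu)-D(\xi,\eta\mu)|\le o(\delta^{3/2})\,D(\mu)^{1/2}.
\]
\end{lemma}

The proof is in the Appendix. Taking $\mu=\eta\xi$ and using \eqref{weak}--\eqref{avg}, we find
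\begin{equation}\label{mod}
D(\eta\xi)=\pair{\eta^2}{\sigma_{\Rs}}D(\xi)+o(\delta^3).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:general}\,ii)]
\emph{Lower bound.} Let $\mu=\rs-\rho_R$. By \eqref{split} and part i), $D(\mu)\le2F(R)=O(\delta^3)$. The Cauchy--Schwarz inequality in Fourier variables gives $\pair\eta\mu=O(\delta^{3/2})$. Since $\mu=\rs$ on $\{|x|>R\}$, Lemma~\ref{l:comm}, \eqref{loc} and \eqref{avg} yield
\[
D(\eta\xi,\mu)=\int_{|x|>R}u\,\eta\,\rs+o(\delta^3)=\pair{\eta\theta}{\sigma_{\Rs}}D(\xi)+o(\delta^3).
\]
Therefore
\[
F(R)\ge\tfrac12D(\mu)\ge D(\eta\xi,\mu)-\tfrac12D(\eta\xi)=\pair{\eta\theta-\tfrac12\eta^2}{\sigma_{\Rs}}D(\xi)+o(\delta^3).
\]
Use \eqref{Dxi}, and then let $\eta\to\theta$ uniformly on $\partial B$.

\emph{Upper bound.} Fix $\varepsilon>0$. Choose a smooth function on $\partial B$ lying between $(\theta-\varepsilon)_+$ and $(\theta-\varepsilon/2)_+$. Extend it to be constant on rays, and cut it off outside a thin shell about $\partial B$. This gives $\eta\in C_c^\infty$ such that $0\le\eta\tau\le\rs$ everywhere and $\rs-\eta\tau\le2\varepsilon\tau$ near $\partial B$.

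Apply Lemma~\ref{l:move} to $f=(\rs-\eta\tau)\one_{|x|>R}$. By Lemma~\ref{l:edge},
\[
D(\tilde f-f)\le C\varepsilon^2\delta^3,\qquad\pair\zeta{\tilde f}\le C\varepsilon\delta^3 .
\]
The measure
\[
\rho'=\rs-\eta\xi-f+\tilde f=(\rs-\eta\tau)\one_{B_R}+\eta(\tau-\xi)+\tilde f
\]
is positive and supported in $B_R$. By \eqref{weak} its mass is $1+O(\delta^2)$. The first two terms on the right are supported in $\Sigma$, so $\pair\zeta{\rho'}=\pair\zeta{\tilde f}$. Normalise $\rho'$ and insert it in \eqref{split}. By \eqref{Dxi} and \eqref{mod},
\[
\limsup_{\delta\downarrow0}\frac{F(R)}{\delta^3}\le C\varepsilon+\frac12\left(\Big(\frac{\pair{\theta^2}{\sigma_{\Rs}}}{3w(\Rs)}\Big)^{1/2}+C\varepsilon\right)^2 .
\]
Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:multi}]
By Lemma~\ref{l:dom}, $\rs$ is bounded. Let $\mathcal Hf(x)=\mathrm{p.v.}\int f(y)(x-y)^{-1}\de y$. Then $\zeta'=V'-\mathcal H\rs$ a.e., and $\rs\zeta'=0$ a.e. The classical identity $(\mathcal H\rs)^2-\pi^2\rs^2=2\mathcal H(\rs\mathcal H\rs)$ becomes $\pi^2\rs^2-\zeta'^2=Y$. Hence $\pi^2\rs^2=Y_+$.

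Since $V\in C^3$, we have $Y\in C^1$. At an endpoint $e\in\Sigma\cap\{\pm\Rs\}$ we have $Y(e)=0$, and $Y\le0$ beyond $e$. The measure $\omega_r$ is the arcsine law, so $w(r)=1/r$ and $\tau=\pi^{-1}\sqrt{\Rs^2-x^2}$. Thus $\rs$ has an edge amplitude, with $\theta(e)^2=|Y'(e)|/(2\Rs)$, and $\theta=0$ at an endpoint not in $\Sigma$. Apply Theorem~\ref{t:general}\,ii).
\end{proof}

\section{Proof of Theorem~\ref{t:main} and Proposition~\ref{p:riesz}}\label{s:main}

\subsection{Screened kernels}\label{s:direct}

By Theorem~\ref{t:general}\,ii), it suffices to show that $\rs$ has a nonzero edge amplitude. For the fractional Laplacian, boundary limits of this kind are studied in \cite{RS}. Our operator has no scaling, so we use Proposition~\ref{p:balls} instead, together with the following lemma, proved in the Appendix.

\begin{lemma}\label{l:reg}
Let $u$ be bounded and compactly supported, and suppose that $Lu$ is continuous in an open set $U$. Then $L(\chi u)$ is continuous on $\R^d$ for every $\chi\in C_c^\infty(U)$.
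\end{lemma}

We first take $V$ radial, so that $\rs$ is radial by uniqueness.

\emph{The gas fills an outer shell.} Since $\rs$ has a density, $\Sigma$ contains spheres $\partial B_{R_1}$ with $R_1<\Rs$ arbitrarily close to $\Rs$. Choose one such that $\Delta V>0$ on the closure of $U=\{R_1<|x|<\Rs\}$. On the open set $U\setminus\Sigma$ we have $\zeta\ge0$ and $\Delta\zeta=\Delta V+n*\rs>0$, while $\zeta=0$ on its boundary. By the maximum principle this set is empty. So $\zeta=0$ in $U$, and $L\rs=\Delta V$ there.

\emph{The amplitude exists.} Let $\chi$ be smooth and radial, equal to $1$ near $\partial B$ and to $0$ near $B_{R_1}$. Put $v=\chi\rs\in X(B)$. We claim that $Lv=f$ in the interior of $B$, for a radial $f\in C(B)$. There are three regions.
\begin{itemize}
\item Near $B_{R_1}$ we have $Lv=-n*v$, and $v$ vanishes there.
\item Near $\partial B$ we have $Lv=\Delta V+n*(\rs-v)$, and $\rs-v$ vanishes there.
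\item Near a point of $U$, choose $\chi_1\in C_c^\infty(U)$ equal to $1$ near that point. Then $Lv=L(\chi_1\chi\rs)-n*((1-\chi_1)v)$, and Lemma~\ref{l:reg} applies.
\end{itemize}
Each expression is continuous, which proves the claim. By Lemma~\ref{l:comp}, $v=S_{\Rs}f$. So for small $\delta$, on $\{|x|>R\}$,
\[
\rs=\int_R^{\Rs}\pair f{\omega_r}\,\omega_r\frac{\de r}{w(r)},\qquad\tau=\int_R^{\Rs}\omega_r\frac{\de r}{w(r)} .
\]
The measures $\omega_r$ are positive and $\pair f{\omega_r}$ is continuous in $r$. Hence $\rs$ has the constant edge amplitude $\theta=\pair f{\omega_{\Rs}}$.

\emph{The amplitude is positive.} Take $\beta\in C_c^\infty$ with $\beta\ge0$, $\beta\ge\|\tau\|_\infty$ on $B\setminus\overline U$, and $\beta=0$ near $\partial B$. For small $\varepsilon>0$, the function $z=\varepsilon(\tau-\beta)-\rs$ is nonpositive a.e.\ outside $U$, and
\[
Lz=\varepsilon(1-L\beta)-\Delta V\le0\quad\text{in }U .
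\]
By Lemma~\ref{l:comp}, $\rs\ge\varepsilon\tau$ near $\partial B$. Also, $\tau$ does not vanish a.e.\ on any $\{|x|>R\}$, because $\int_{|x|>R}u\tau=D(\xi)>0$. Hence $\theta\ge\varepsilon$.

Now let $d=1$, with $V$ not necessarily even. At an endpoint $\pm\Rs$ outside $\Sigma$ the amplitude is $0$. At an endpoint in $\Sigma$, say $\Rs$, repeat the three steps with $U=(R_1,\Rs)$ and $R_1>0$. Take $\chi$ supported in $(R_1,\infty)$, and put $v(x)=(\chi\rs)(x)+(\chi\rs)(-x)$. This $v$ is even, so the second step goes through unchanged. In the third step, require $\beta$ to vanish only near $\Rs$. This proves Theorem~\ref{t:main}\,i). \qed

\subsection{Kernels that are not screened}

As in \cite{BFMS}, we prescribe the density and deduce the potential. Let $\rho$ be a smooth radial probability density with compact support of outer radius $\Rs$. Let $\zeta\ge0$ be smooth, radial and zero on $B_{\Rs}$. Put
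\begin{equation}\label{inverse}
V=\zeta-\Phi*\rho .
\end{equation}
Then $\EE[\nu]-\EE[\rho]=\pair\zeta\nu+\frac12D(\nu-\rho)$, so $V$ is confining and $\rs=\rho$. The density $\rho$ vanishes to infinite order on $\partial B$. Its normalised restriction to $B_R$ therefore differs from $\rho$ by $O(\delta^k)$ in the supremum norm, for every $k$. Using this restriction as a competitor gives $F(R)=O(\delta^k)$.

\begin{proof}[Proof of Theorem~\ref{t:main}\,ii)]
Choose $\Rs$ such that $\Delta\Phi<0$ on $\partial B_{\Rs}$. Let $\rho=(1-\varepsilon)\rho_1+\varepsilon\rho_2$, where $\rho_1$ and $\rho_2$ are smooth radial probability densities. Take $\rho_1$ supported in a very small ball about $0$, and $\rho_2$ with support $B_{\Rs}$. On $\partial B_{\Rs}$,
\[
\Delta V=-(1-\varepsilon)(\Delta\Phi)*\rho_1-\varepsilon\,\Phi*\Delta\rho_2 .
\]
This is positive for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:riesz}]
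For $\mu$ of zero mass, $D(\mu)$ is a positive multiple of $\int|k|^{s-d}|\wh\mu|^2$. For a radial probability measure $\rho$, put
\[
v=-\Phi_s*\rho,\qquad f=\Delta v=(d-2-s)\,|x|^{-s-2}*\rho>0 .
\]
Let $\bar f(r)$ be the mean of $f$ over $B_r$. Then
\[
v'(r)=\frac rd\,\bar f(r),\qquad v''(r)=f(r)-\frac{d-1}d\,\bar f(r).
\]
Write $f_0$ for the function $f$ associated with $\rho=\sigma_1$.

Let $s>d-4$, so that $|x|^{-s-2}$ is subharmonic away from $0$. Take $\rho$ smooth, with support $\{1-\varepsilon\le|x|\le1\}$. For $r\le1-\varepsilon$ the function $f$ is non-decreasing, so $v''\ge f/d>0$.

Now let $\varepsilon\to0$. Then $\bar f\to\bar f_0(1)$ uniformly on $[1-\varepsilon,1]$. By lower semicontinuity, $\liminf\min_{[1-\varepsilon,1]}f\ge f_0(1)$. The function $f_0$ is non-decreasing on $[0,1)$. If $f_0(1)<\infty$, it tends to $f_0(1)$ by dominated convergence. So $f_0(1)\ge\bar f_0(1)>0$, and $v''>0$ on $[0,1]$ for small $\varepsilon$. In \eqref{inverse} choose $\zeta$ with $\zeta''\ge0$ and $\zeta''+v''>0$. Then $V$ is strictly convex and $F(R)=O(\delta^k)$ for all $k$.

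Let $s\le d-4$. Now $f_0$ is radial and superharmonic, so $\bar f_0$ is non-increasing. Take $V=\bar f_0(1)|x|^2/(2d)$. The radial derivative of $V+\Phi_s*\sigma_1$ is $r(\bar f_0(1)-\bar f_0(r))/d$, so this function is minimal at $r=1$. Hence $\rs=\sigma_1$, a case of the results of \cite{CMSVW}. The smooth function $R\mapsto\EE[\sigma_R]$ is minimal at $R=1$, so $F(R)\le C\delta^2$. Finally, choose $\eta\in C_c^\infty$ equal to $|x|^2$ on $B_1$. Then
\[
1-R^2\le\pair\eta{\sigma_1-\rho_R}\le CD(\sigma_1-\rho_R)^{1/2}\le CF(R)^{1/2}.\qedhere
\]
\end{proof}

\appendix
\section{Proofs of lemmas}

\begin{proof}[Proof of Lemma~\ref{l:comm}]
The first claim follows from $\wh{\eta\xi}=(2\pi)^{-d}\wh\eta*\wh\xi$, \eqref{slow} and Young's inequality. For the second, write
\[
D(\eta\xi,\mu)-D(\xi,\eta\mu)=(2\pi)^{-2d}\iint\wh\eta(k-k')\big(\wh\Phi(k)-\wh\Phi(k')\big)\,\wh\xi(k')\,\overline{\wh\mu(k)}\de k\de k' .
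\]
Define
\[
K_N(q)=|\wh\eta(q)|\sup_{|k'|\ge N}\frac{|\wh\Phi(k'+q)-\wh\Phi(k')|}{\big(\wh\Phi(k'+q)\,\wh\Phi(k')\big)^{1/2}} .
\]
By \eqref{slow} and dominated convergence, $\|K_0\|_1<\infty$ and $\|K_N\|_1\to0$ as $N\to\infty$. By Young's inequality, the region $|k'|\ge N$ contributes at most $C\|K_N\|_1D(\xi)^{1/2}D(\mu)^{1/2}$. By \eqref{weak}, $|\wh\xi(k')|\le C\delta^2|k'|^2$. So the region $|k'|<N$ contributes at most $C_N\delta^2D(\mu)^{1/2}$. Divide by $\delta^{3/2}$, let $\delta\to0$, and then let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:reg}]
Write $\chi(x)-\chi(x+y)=-y\cdot\nabla\chi(x+y)+r(x,y)$, where $|r(x,y)|\le C|y|^2$. Let
\[
T_iv(x)=-\mathrm{p.v.}\!\int y_i\,v(x+y)\,n(y)\de y,
\]
which is the Fourier multiplier $-\mathrm i\,\partial_i\psi$. Then
\begin{equation}\label{leib}
L(\chi u)=\chi Lu+\sum_iT_i(u\,\partial_i\chi)+\int r(\cdot,y)\,u(\cdot+y)\,n(y)\de y .
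\end{equation}
This is immediate for smooth $u$, and follows in general by mollification. The first and last terms are bounded and continuous, the last because $|y|^2n\in L^1$. It remains to show that $T_i(u\,\partial_i\chi)$ is continuous.

Let $\pi_t$ be the probability measure with Fourier transform $e^{-t\psi}$. Its second moment is $t\int|y|^2n$. It is absolutely continuous apart from a possible atom at $0$. Indeed, it is a convolution with a compound Poisson law of L\'evy density $tn_j$, so its singular part has mass at most $e^{-t\int n}$, which is the mass of that atom. Differentiating $e^{-t\psi}$ gives $T_i\pi_t=x_i\pi_t/t$. Hence $T_i\pi_t\in L^1$, with norm at most $Ct^{-1/2}$.

Let $\mathcal G=(1+L)^{-1}$. The kernels of $\mathcal G$ and $\mathcal G^2$ are $\int_0^\infty e^{-t}\pi_t\de t$ and $\int_0^\infty te^{-t}\pi_t\de t$. Writing $\pi_t$ as a convolution of two or three equal factors shows that
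\[
\mathcal GT_i,\qquad\mathcal G^2T_iT_j,\qquad\mathcal G^2T_iT_jT_l
\]
are convolutions with $L^1$ functions. They therefore map bounded functions to continuous ones.

By \eqref{leib}, for every $\chi\in C_c^\infty(U)$ we have $\chi u=\mathcal Gb_\chi+\sum_j\mathcal GT_j(u\,\partial_j\chi)$, with $b_\chi$ bounded and compactly supported. Apply this to $\partial_i\chi$ and then to $\partial_i\partial_j\chi$:
\[
T_i(u\,\partial_i\chi)=\mathcal GT_i\,b_{\partial_i\chi}+\sum_j\mathcal G^2T_iT_j\,b_{\partial_i\partial_j\chi}+\sum_{j,l}\mathcal G^2T_iT_jT_l\,(u\,\partial_i\partial_j\partial_l\chi).
\]
Every term on the right is continuous.
\end{proof}

\end{document}
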